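\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\usepackage{physics}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\Heff}{H_\text{eff}}
\newcommand{\Ncqj}{N_\text{CQJ}}
\newcommand{\Nmin}{N_\text{min}}
\newcommand{\rcqj}{\rho_\text{CQJ}}
\newcommand{\nmax}{n_\text{max}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Cascaded Quantum Jump (CQJ) Method:\\ Optimal Convergence for Weakly Dissipative Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
No quantum device is perfectly isolated, and the resulting dynamics is commonly modeled by a Lindblad master equation. Quantum jump methods solve this equation with $N$ state vectors in place of the density matrix. For weak dissipation, the recent deterministic quantum jump method reaches an infidelity $\propto N^{-4/n}$ at the $n$-jump level, down to a plateau set by the neglected jumps. Here, we propose the cascaded quantum jump (CQJ) method, which propagates coherent superpositions of jump trajectories through a triangular system of Schr\"odinger equations. Its trace-norm error is known exactly, at all times, from the norms of the propagated vectors. For a bounded, time-independent generator with $N_J$ jump operators, infidelity and trace distance are at most $N^{-(1+o(1))\ln\ln N/\ln\lambda}$, with $\lambda=(N_J+\sqrt{N_J^2+4})/2$. This decay is faster than any power and has no plateau. We prove that no method based on $N$ state vectors can guarantee a faster rate independently of the Hilbert space dimension. If the mean number of jumps is at most $g\to0$, the accuracy $g^{n+1}$ of the $n$-jump plateau is reached with $\frac{1}{n!}[N_J\ln(1/g)/(2\ln\ln(1/g))]^n$ state vectors asymptotically. This number is optimal, including its prefactor. We apply the method analytically to the transverse-field Ising model and the Kerr oscillator.
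\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Every quantum system in the laboratory exchanges energy and information with its surroundings \cite{breuer}. If the coupling is weak and the bath has a short memory, the density matrix obeys a Lindblad master equation \cite{gks,lindblad}. The cost of storing this matrix grows with the square of the Hilbert space dimension. Standard quantum jump (SQJ) methods avoid this cost by averaging over $N$ state vectors that jump at random times, at the price of a statistical error $\propto N^{-1/2}$ \cite{dalibard,dum,carmichael}.

Quantum technologies operate in a regime in which jumps are rare and small errors have to be resolved \cite{koch}. For this regime, Meschede and Mathey introduced the deterministic quantum jump (DQJ) method, which places up to $n$ jumps on a midpoint grid \cite{dqj}. The error of a matrix element scales as $N^{-2/n}$ at multiples of the grid spacing, and as $N^{-1/n}$ in between. The infidelity of a full-rank state scales as $N^{-4/n}$. These errors saturate at a plateau caused by the omitted jumps. Lowering the plateau requires a larger $n$, which degrades the exponent. A related first-order construction is given in Ref.~\cite{chishti}.

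Higher-order Kraus schemes also generate deterministic ensembles. They have been built from quadrature of the jump times \cite{steinbach,caolu}, in particular nested Gaussian quadrature \cite{liwang}, and from It\^o--Taylor expansions \cite{ding}. Closest to the present work, Hutin and Tilloy expand the emitted field in orthonormal polynomials of the jump times. They obtain the minimal number of Kraus operators at each order of a Taylor expansion in the time step \cite{hutin}. Low-rank integrators compress the ensemble numerically \cite{lebris,mccaul,appelo}, and a posteriori error bounds exist for several truncation schemes \cite{etienney,chenwong}. To our knowledge, it has remained open how many state vectors are needed for a given accuracy at a fixed final time.

To answer this question, we introduce the cascaded quantum jump (CQJ) method and prove a matching lower bound. CQJ uses a polynomial basis, as Ref.~\cite{hutin} does, but involves no expansion in the time step or in the Hamiltonian. We show that the expansion coefficients of all jump orders obey closed equations of motion, and that every truncation comes with an exact expression for its error. The error decays faster than any power of $N$. The lower bound holds for every approximation of rank $N$, however it is computed. Together, the two bounds determine the optimal rate at high accuracy, and the optimal number of state vectors at weak dissipation.

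The text has the following structure. Sec.~\ref{sec:single} presents the method for one jump, and Sec.~\ref{sec:multi} extends it to any number of jumps. The error bounds and their optimality are stated in Sec.~\ref{sec:scaling}. Sec.~\ref{sec:examples} treats (i) the transverse-field Ising model and (ii) the Kerr oscillator, and Sec.~\ref{sec:conclusion} concludes. The longer proofs are given in the appendices. All results are analytical.

\section{CQJ method at the single-jump level}
\label{sec:single}

We consider the master equation
\begin{equation}
\dot\rho=\mathcal L[\rho]=-i\big(\Heff\rho-\rho \Heff^\dagger\big)+\sum_{j=1}^{N_J}L_j\rho L_j^\dagger
\label{eq:lindblad}
\end{equation}
for $t\in[0,T]$, with $\Heff=H-\frac i2\sum_jL_j^\dagger L_j$ and a pure initial state $\ket{\psi_0}$. The operators are bounded. Unless stated otherwise, they may depend on time in a piecewise continuous way. The propagator $U(t,s)$ of $\Heff$ satisfies $\norm{U(t,s)}\le1$ for $t\ge s$.

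The unnormalized trajectory with jumps $\vec j=(j_1,\dots,j_n)$ at the times $\vec\tau=(\tau_1,\dots,\tau_n)$ is
\begin{equation}
\ket*{\psi_{\vec j}(\vec\tau;t)}=U(t,\tau_n)L_{j_n}\cdots L_{j_1}U(\tau_1,0)\ket{\psi_0}.
\label{eq:trajectory}
\end{equation}
With the simplex $\Delta_n(t)=\{0\le\tau_1\le\dots\le\tau_n\le t\}$, the solution of Eq.~\eqref{eq:lindblad} is \cite{carmichael}
\begin{equation}
\rho(t)=\sum_{n\ge0}\sum_{\vec j}\int_{\Delta_n(t)}d\vec\tau\;\dyad*{\psi_{\vec j}(\vec\tau;t)}.
\label{eq:dyson}
\end{equation}

DQJ discretizes the integrals over the projectors in Eq.~\eqref{eq:dyson}. We expand the state vector instead. Let $\ket{c_\emptyset(t)}=U(t,0)\ket{\psi_0}$ be the zero-jump trajectory. With the Legendre polynomials $P_a$, we define
\begin{equation}
\ket{c_{j,a}(t)}=\sqrt{\frac{2a+1}{t}}\int_0^t d\tau\,P_a\Big(\frac{2\tau}{t}-1\Big)\ket{\psi_j(\tau;t)} .
\label{eq:legendre}
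\end{equation}
By Parseval's identity, the single-jump term of Eq.~\eqref{eq:dyson} equals $\sum_{j,a}\dyad{c_{j,a}}$. Each of these vectors is a coherent superposition of all jump times.

The integrals in Eq.~\eqref{eq:legendre} never have to be evaluated. As shown in Appendix~\ref{app:error}, the vectors obey
\begin{equation}
\begin{aligned}
\partial_t\ket{c_{j,a}}&=\Big(-i\Heff-\frac{\kappa_a}{2}\Big)\ket{c_{j,a}}+\sqrt{\kappa_a}\ket{f_{j,a}},\\
\ket{f_{j,a}}&=L_j\ket{c_\emptyset}-\sum_{b<a}\sqrt{\kappa_b}\ket{c_{j,b}},
\end{aligned}
\label{eq:single}
\end{equation}
with $\kappa_a=(2a+1)/t$. The emitted amplitude $L_j\ket{c_\emptyset}$ passes through a chain of cavities. Each cavity captures one temporal mode and hands on the rest. Since no vector acts back on its predecessors, the first $k$ vectors of a chain are exact even if all others are dropped.

Virtual cavities that capture prescribed modes are due to Kiilerich and M{\o}lmer \cite{kiilerich}. The scalar version of Eq.~\eqref{eq:single} is, up to normalization, the scaled Legendre memory of Ref.~\cite{hippo}. The next step is to find a cascade that closes at every jump order.

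\section{Multi-jump CQJ}
\label{sec:multi}

Every vector of the cascade can itself jump, and thereby feeds $N_J$ new chains. We label the vectors by words
\begin{equation}
u=j_1\,0^{a_1}\,j_2\,0^{a_2}\cdots j_n\,0^{a_n}.
\label{eq:word}
\end{equation}
A letter $j\in\{1,\dots,N_J\}$ stands for a jump, and a letter $0$ for one step along a chain. The word $u$ has $n$ jumps and degree $|\vec a|=a_1+\dots+a_n$. We assign to it a weight and a rate,
\begin{equation}
w_u=n+2|\vec a|,\qquad \kappa_u=w_u/t .
\end{equation}
The empty word labels the zero-jump trajectory. All other vectors start from $\ket{c_u(0)}=0$ and obey
\begin{equation}
\partial_t\ket{c_u}=\Big(-i\Heff-\frac{\kappa_u}{2}\Big)\ket{c_u}+\sqrt{\kappa_u}\ket{f_u},
\label{eq:cascade}
\end{equation}
where the input of a word is determined by its parent,
\begin{equation}
\ket{f_{uj}}=L_j\ket{c_u},\qquad
\ket{f_{u0}}=\ket{f_u}-\sqrt{\kappa_u}\ket{c_u}.
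\label{eq:inputs}
\end{equation}
For $n=1$ this is Eq.~\eqref{eq:single}.

A truncation is a tree $\cT$, that is, a finite set of words which contains all prefixes of its elements. It uses $N=|\cT|$ state vectors and gives
\begin{equation}
\tilde\rho=\sum_{u\in\cT}\dyad{c_u},\qquad \rcqj=\tilde\rho/\Tr\tilde\rho .
\label{eq:rhocqj}
\end{equation}

The error of any truncation can be written down exactly. For $u\ne\emptyset$, Eqs.~\eqref{eq:cascade} and \eqref{eq:inputs} imply
\begin{equation}
\partial_t\dyad{c_u}=\mathcal L\big[\dyad{c_u}\big]+\dyad{f_u}-\sum_{x=0}^{N_J}\dyad{f_{ux}} .
\label{eq:balance}
\end{equation}
For the empty word, the terms with $f_u$ and $f_{u0}$ are absent. In the sum over $\cT$ all inputs cancel, except those of the set $\partial\cT$ of omitted words whose parent is kept. Thus $\partial_t\tilde\rho=\mathcal L[\tilde\rho]-\sum_{u\in\partial\cT}\dyad{f_u}$. With the propagator $\Phi(t,s)$ of Eq.~\eqref{eq:lindblad},
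\begin{equation}
\rho(t)-\tilde\rho(t)=\sum_{u\in\partial\cT}\int_0^tds\,\Phi(t,s)\big[\dyad{f_u(s)}\big].
\label{eq:remainder}
\end{equation}
Because $\Phi$ preserves positivity and trace, we have $\tilde\rho\le\rho$ and
\begin{equation}
\begin{aligned}
\delta(t)\equiv\norm{\rho-\tilde\rho}_1&=1-\sum_{u\in\cT}\norm{c_u(t)}^2\\
&=\sum_{u\in\partial\cT}\int_0^tds\,\norm{f_u(s)}^2 .
\end{aligned}
\label{eq:delta}
\end{equation}
The first line gives the error without a reference solution. The second line shows where the tree loses weight, and that $\delta(t)\le\delta(T)$ for all $t\le T$. With the fidelity $F(\rho,\sigma)=\norm*{\sqrt\rho\sqrt\sigma}_1^2$, the normalized state satisfies (Appendix~\ref{app:error})
\begin{equation}
\tfrac12\norm{\rho-\rcqj}_1\le\delta,\qquad 1-F(\rho,\rcqj)\le\delta .
\label{eq:metrics}
\end{equation}
If $\rho$ has full rank, as assumed in Ref.~\cite{dqj}, and smallest eigenvalue $p_\text{min}$, then also $1-F\le2\delta^2/p_\text{min}$.

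The method is summarized in Algorithm~\ref{alg:cqj}. Per state vector, a time derivative costs one application of $\Heff$, at most one application of a jump operator, and a few vector additions. No orthogonalization is needed. A vector depends only on its prefixes, so different branches can be integrated separately.

\begin{algorithm}[H]
\caption{CQJ Method}
\label{alg:cqj}
\begin{algorithmic}[1]
\Require $\ket{\psi_0}$, $\Heff$, $\{L_j\}$, final time $T$, tree $\cT$
\State $\ket{c_\emptyset}\gets\ket{\psi_0}$, and $\ket{c_u}\gets0$ for $u\neq\emptyset$
\Function{Derivative}{$t,\{c_u\}$}
\State $\partial_t\ket{c_\emptyset}\gets-i\Heff\ket{c_\emptyset}$
\For{$u\in\cT\setminus\{\emptyset\}$, by increasing length}
\State Form $\ket{f_u}$ by Eq.~\eqref{eq:inputs} and $\partial_t\ket{c_u}$ by Eq.~\eqref{eq:cascade}
\EndFor
\EndFunction
\State Integrate up to $T$
\State Return $\rcqj$ from Eq.~\eqref{eq:rhocqj} and $\delta$ from Eq.~\eqref{eq:delta}
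\end{algorithmic}
\end{algorithm}

The singularity of the rates at $t=0$ is treated in Appendix~\ref{app:error}.

\section{Applicable regime and error scaling}
\label{sec:scaling}

We characterize a time-independent system by two rates $\Gamma$ and $\Omega$ with
\begin{equation}
\Big\|\sum_jL_j^\dagger L_j\Big\|\le\Gamma,\qquad \norm{\Heff-\zeta}\le\Omega ,
\label{eq:class}
\end{equation}
where $\zeta$ is any complex number with $\Im\zeta\le0$. One can always take $\Omega$ to be half the spectral width of $H$ plus $\Gamma/4$. We set
\begin{equation}
g=\Gamma T,\qquad\theta=\Omega T .
\end{equation}
The mean number of jumps is at most $g$. Weak dissipation means $g\ll1$, while $\theta$ may be large.

We choose integers $k_1\ge k_2\ge\dots\ge0$, of which finitely many are nonzero, and keep the $n$-jump words of degree less than $k_n$. This tree has
\begin{equation}
N=1+\sum_{n\ge1}N_J^n\binom{n+k_n-1}{n}
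\label{eq:count}
\end{equation}
elements. In Appendix~\ref{app:error} we prove that, in any Hilbert space dimension,
\begin{equation}
\delta(T)\le\sum_{n\ge1}\frac{g^n}{n!}\left(\frac{\theta^{k_n}}{k_n!}\right)^2 .
\label{eq:upper}
\end{equation}

For a direct comparison with DQJ, let $k_n=k$ up to a jump order $\nmax$, and $k_n=0$ beyond it. For $\nmax=1$ and $2$, Eq.~\eqref{eq:count} is exactly the number of DQJ trajectories on a grid of $k$ points. The error is
\begin{equation}
\delta(T)\le(e^g-1)\left(\frac{\theta^{k}}{k!}\right)^2+\sum_{n>\nmax}\frac{g^n}{n!}.
\label{eq:fixedorder}
\end{equation}
The $k^{-2}$ law of DQJ is replaced by a superexponential decay, which also holds at all intermediate times. Nested Gaussian quadrature converges superexponentially at a fixed order as well \cite{liwang}. However, it uses $k^n$ sets of jump times, which for large $k$ is $n!$ times more.

To remove the plateau, we adapt the degree to the jump order. For $g\le1$ and a target error $\epsilon$, we take
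\begin{equation}
k_n=\min\Big\{k\ge0:\ \frac{(2g)^n}{n!}\Big(\frac{\theta^k}{k!}\Big)^2\le\epsilon\Big\}.
\label{eq:cutoffs}
\end{equation}
These cutoffs do not increase with $n$, and Eq.~\eqref{eq:upper} gives $\delta(T)\le\sum_n2^{-n}\epsilon=\epsilon$. We denote the resulting value of Eq.~\eqref{eq:count} by $\Ncqj(\epsilon;g,\theta)$.

We now compare this number to the best conceivable method. A density matrix assembled from $N$ state vectors has rank at most $N$. This applies to SQJ, DQJ, Kraus schemes and low-rank integrators alike. Consider all finite-dimensional systems with $N_J$ jump operators and a pure initial state that obey Eq.~\eqref{eq:class}. Let $\Nmin(\epsilon;g,\theta)$ be the smallest $N$ such that, for each of them, some state of rank at most $N$ has infidelity at most $\epsilon$ with $\rho(T)$. Using the trace distance gives the same number.

Our main result is that, for all $N_J\ge1$, $0<g\le1$, $\theta>0$, $0<\eta<1/2$ and $0<\epsilon<\eta/e$,
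\begin{equation}
\begin{aligned}
(1-2\eta)\,&\Ncqj\Big(\frac{e\epsilon}{\eta};\frac{g}{2eC},\frac{\theta}{C}\Big)\\
&<\Nmin(\epsilon;g,\theta)\le\Ncqj(\epsilon;g,\theta),
\end{aligned}
\label{eq:main}
\end{equation}
where $C=8\pi e^{1+1/(2\eta)}$. The upper bound follows from Eqs.~\eqref{eq:metrics} and \eqref{eq:upper}. The lower bound is proven in Appendix~\ref{app:lower}. CQJ is therefore optimal in all parameters simultaneously, up to constant rescalings. In two limits the rescalings drop out (Appendix~\ref{app:limits}). We write $\simeq$ if the ratio of two quantities tends to one.

\emph{Weak dissipation.} We fix $\theta$, $N_J$ and an integer $n\ge1$, and ask for the accuracy $\epsilon=g^{n+1}$, which is the order of the $n$-jump plateau in trace distance. For $g\to0$,
\begin{equation}
\Nmin\simeq\Ncqj\simeq\frac{1}{n!}\left[\frac{N_J\ln(1/g)}{2\ln\ln(1/g)}\right]^n .
\label{eq:weak}
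\end{equation}
In this limit CQJ is optimal including the prefactor. In DQJ, the midpoint error of the single-jump term is generically of order $g/k^2$. The same trace distance then takes of order $g^{-n^2/2}$ trajectories.

\emph{High accuracy.} We fix $N_J$ and any $g,\theta>0$, where $g$ need not be small. For $\epsilon\to0$,
\begin{equation}
\ln\Nmin\simeq\ln\lambda\;\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)},\quad
\lambda=\frac{N_J+\sqrt{N_J^2+4}}{2}.
\label{eq:rateN}
\end{equation}
Equivalently, the best error that can be guaranteed with $N$ state vectors is
\begin{equation}
\epsilon=N^{-(1+o(1))\ln\ln N/\ln\lambda}.
\label{eq:rate}
\end{equation}
CQJ attains this rate with the trees $\cT_K=\{u:w_u\le K\}$. For one jump operator, $\lambda$ is the golden ratio.

The grading by $w_u$ is the order counting of Ref.~\cite{hutin}, and $|\cT_4|=1+2N_J+3N_J^2+N_J^3+N_J^4$ agrees with the number of Kraus operators found there. We claim no novelty for this count. The upper bound in Eq.~\eqref{eq:rateN} could also be obtained by adding a remainder estimate to that construction. The lower bound does not follow in this way, because minimality at each order of a vanishing time step does not control the error at fixed $T$. Moreover, a Taylor expansion over $[0,T]$ needs an order $K\gtrsim\theta$ before it converges, so that $|\cT_K|$ is exponential in $\theta$. In contrast, $\theta^k/k!\le e^{e\theta-k}$ shows that Eq.~\eqref{eq:cutoffs} gives $k_n\le\lceil e\theta+\frac12\ln(2/\epsilon)\rceil$. At fixed $g$ and $\epsilon$, $\Ncqj$ grows only polynomially with $\theta$.

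For driven or extended systems, $\Omega$ can be replaced by a local frequency scale $\nu$. Let $H(t)$ and $L_j(t)$ be smooth, and let $\mathcal DX=\partial_tX+i[\Heff,X]$. Suppose that
\begin{equation}
\Big\|\sum_j(\mathcal D^aL_j)^\dagger\,\mathcal D^aL_j\Big\|\le\Gamma\,(a!\,\nu^a)^2
\label{eq:local}
\end{equation}
for all $a\ge0$ and $t\in[0,T]$. For the tree of Eq.~\eqref{eq:fixedorder}, Appendix~\ref{app:error} then gives
\begin{equation}
\delta(T)\le R^{-k}\sum_{n=1}^{\nmax}\frac{(Bg)^n}{n!}+\sum_{n>\nmax}\frac{g^n}{n!},
\label{eq:driven}
\end{equation}
with $\ln R=\operatorname{arsinh}[1/(\nu T)]$ and $B=16e^g/(1-R^{-1/2})^2$. This also yields an error that decays faster than any power of $N$ (Appendix~\ref{app:limits}).

Two variants connect CQJ to the existing methods. Appendix~\ref{app:grid} reaches Eqs.~\eqref{eq:weak} and \eqref{eq:rate} for the infidelity with independent trajectories on equally spaced grids. Appendix~\ref{app:sqj} samples the remainder in Eq.~\eqref{eq:remainder}, which makes the method unbiased.

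We note the scope of these statements. As in Ref.~\cite{dqj}, we count state vectors and treat their time integration as exact. The lower bound is a worst case over systems of arbitrary dimension, and it concerns the full state. A particular system, or a single observable, may need fewer vectors. Finally, $C$ is large, so the lower bound is not numerically tight at moderate accuracy.

\section{Examples}
\label{sec:examples}

We evaluate the bounds for the two models that serve as benchmarks in Ref.~\cite{dqj}.

\subsection{Transverse-field Ising Model}

We take a chain of $N_J$ spins with
\begin{equation}
H=h\sum_j\sigma_j^x+J\sum_j\sigma_j^z\sigma_{j+1}^z,\qquad L_j=\sqrt\gamma\,\sigma_j^- ,
\end{equation}
so that $\Gamma=N_J\gamma$. Here $\Omega$ grows with the length of the chain, but $\nu$ does not, by a standard commutator estimate \cite{araki}.

Up to a constant, $\Heff$ consists of on-site terms of norm at most $|h|+\gamma/4$ and bond terms of norm $|J|$. The operator $\mathcal D^aL_j$ is a sum of nested commutators, each supported on at most $a+1$ adjacent sites. Such a support meets at most $a+1$ on-site terms and $a+2\le2(a+1)$ bonds. One more commutator therefore multiplies the sum of the norms by at most $(a+1)\nu$, where
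\begin{equation}
\nu=2|h|+4|J|+\gamma/2 .
\end{equation}
Hence $\norm{\mathcal D^aL_j}\le\sqrt\gamma\,a!\,\nu^a$, and Eq.~\eqref{eq:local} holds. At fixed $g$, $hT$, $JT$ and $\epsilon$, the cutoffs $k$ and $\nmax$ in Eq.~\eqref{eq:driven} can be chosen independently of the length of the chain.

\subsection{Kerr oscillator}

We take $H=\omega_0\hat n+\frac12\omega_K\hat n(\hat n-1)$ with photon loss at the rate $\gamma$, and an initial state $\sum_{p=0}^{n_F}\beta_p\ket p$. A time-dependent phase of a jump operator does not change Eq.~\eqref{eq:lindblad}. We use this freedom to set $L=\sqrt\gamma\,e^{i\bar\omega t}\hat a$, with $\bar\omega=\omega_0+(n_F-1)\omega_K/2$.

The component $\ket{p-1}$ of the single-jump trajectory depends on the jump time through $e^{-2iz_p\tau/t}$, where
\begin{equation}
z_p=\big[\omega_0+(p-1)\omega_K-\bar\omega-i\gamma/2\big]\,t/2 .
\end{equation}
Eq.~\eqref{eq:legendre} then yields spherical Bessel functions $\mathrm j_a$,
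\begin{equation}
\norm{c_{1,a}}^2=(2a+1)\gamma t\sum_{p\ge1}p|\beta_p|^2e^{-(p-\frac12)\gamma t}\,|\mathrm j_a(z_p)|^2 .
\end{equation}
With $|\mathrm j_a(z)|\le|z|^ae^{|\Im z|}/(2a+1)!!$, the single-jump weight missed by the first $k$ vectors is at most
\begin{equation}
\gamma t\,\langle\hat n\rangle_0\sum_{a\ge k}\frac{(2a+1)\,\bar z^{2a}}{[(2a+1)!!]^2},
\end{equation}
where $\bar z=[(n_F-1)|\omega_K|+\gamma]\,t/4$. This bound does not involve the bare frequency $\omega_0$. For the initial state $\ket1$ there is no second jump. Two state vectors then give $\delta=1-e^{-\gamma t}-4(1-e^{-\gamma t/2})^2/(\gamma t)$, which is $(\gamma t)^3/48$ to leading order.

\section{Conclusion}
\label{sec:conclusion}

We have introduced the cascaded quantum jump method, in which each state vector carries a coherent superposition of jump times. It approaches the density matrix from below, and its missing trace is its exact trace-norm error. The power law and the plateau of the DQJ method are replaced by a decay that is faster than any power of the number of state vectors. A matching lower bound shows that no ensemble of state vectors can guarantee a better rate, and that the number of vectors is asymptotically optimal at weak dissipation. Numerical benchmarks, and the optimal rate for driven and spatially local systems, are left for future work. Because the error formula holds for arbitrary pulse shapes, the method is a natural candidate for certified simulations in quantum control.

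\begin{thebibliography}{99}
\bibitem{breuer} H.-P. Breuer and F. Petruccione, \emph{The Theory of Open Quantum Systems} (Oxford University Press, 2002).
\bibitem{gks} V. Gorini, A. Kossakowski, and E. C. G. Sudarshan, J. Math. Phys. \textbf{17}, 821 (1976).
\bibitem{lindblad} G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{dalibard} J. Dalibard, Y. Castin, and K. M{\o}lmer, Phys. Rev. Lett. \textbf{68}, 580 (1992).
\bibitem{dum} R. Dum, P. Zoller, and H. Ritsch, Phys. Rev. A \textbf{45}, 4879 (1992).
\bibitem{carmichael} H. Carmichael, \emph{An Open Systems Approach to Quantum Optics} (Springer, 1993).
\bibitem{koch} C. P. Koch \emph{et al.}, EPJ Quantum Technol. \textbf{9}, 19 (2022).
\bibitem{dqj} M. Meschede and L. Mathey, \emph{Deterministic Quantum Jump (DQJ) Method for Weakly Dissipative Systems}, arXiv:2603.04066.
\bibitem{chishti} S. Chishti, F. A. C\'ardenas-L\'opez, and F. Motzoi, arXiv:2603.11207.
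\bibitem{steinbach} J. Steinbach, B. M. Garraway, and P. L. Knight, Phys. Rev. A \textbf{51}, 3302 (1995).
\bibitem{caolu} Y. Cao and J. Lu, arXiv:2103.01194.
\bibitem{liwang} X. Li and C. Wang, arXiv:2212.02051.
\bibitem{ding} Z. Ding, X. Li, and L. Lin, PRX Quantum \textbf{5}, 020332 (2024).
\bibitem{hutin} H. Hutin and A. Tilloy, \emph{Calculus of Robinet: completely positive reconstruction of time-averaged diffusive quantum trajectories}, arXiv:2607.18392.
\bibitem{lebris} C. Le Bris, P. Rouchon, and J. Roussel, Phys. Rev. A \textbf{92}, 062126 (2015).
\bibitem{mccaul} G. McCaul, K. Jacobs, and D. I. Bondar, Phys. Rev. Research \textbf{3}, 013017 (2021).
\bibitem{appelo} D. Appel\"o and Y. Cheng, J. Comput. Phys. \textbf{534}, 114036 (2025).
\bibitem{etienney} P.-L. Etienney, R. Robin, and P. Rouchon, arXiv:2501.09607.
\bibitem{chenwong} Y.-H. Chen and R. Wong, arXiv:2611.39645.
\bibitem{kiilerich} A. H. Kiilerich and K. M{\o}lmer, Phys. Rev. Lett. \textbf{123}, 123604 (2019); Phys. Rev. A \textbf{102}, 023717 (2020).
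\bibitem{hippo} A. Gu, T. Dao, S. Ermon, A. Rudra, and C. R\'e, arXiv:2008.07669.
\bibitem{araki} H. Araki, Commun. Math. Phys. \textbf{14}, 120 (1969).
\bibitem{borwein} P. Borwein, T. Erd\'elyi, and J. Zhang, Trans. Am. Math. Soc. \textbf{342}, 523 (1994).
\bibitem{dunkl} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables} (Cambridge University Press, 2001).
\bibitem{young} K. C. Young and M. D. Grace, arXiv:1209.3289.
\bibitem{zhucai} Q. Zhu and Z. Cai, arXiv:2610.12070.
\bibitem{trefethen} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, 2013), Theorem 8.1.
\bibitem{slepian} D. Slepian and H. O. Pollak, Bell Syst. Tech. J. \textbf{40}, 43 (1961).
\bibitem{bonami} A. Bonami, P. Jaming, and A. Karoui, J. Math. Phys. \textbf{62}, 033511 (2021).
\bibitem{bos} L. P. Bos, J. Approx. Theory \textbf{38}, 43 (1983).
\end{thebibliography}

\appendix

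\section{Error scaling}
\label{app:error}

We first show that the cascade projects the trajectories orthogonally onto polynomials of the jump times. We then bound the error of this projection.

\subsubsection*{Solution of the cascade}

If $f_u$ is bounded on $(0,T]$, Eq.~\eqref{eq:cascade} has the solution
\begin{equation}
\ket{c_u(t)}=\frac{\sqrt{w_u}}{t^{w_u/2}}\int_0^tds\,s^{(w_u-1)/2}\,U(t,s)\ket{f_u(s)} .
\end{equation}
It is the only one that vanishes at $t=0$, because nonzero homogeneous solutions diverge as $t^{-w_u/2}$. It is of order $\sqrt t$, so all $f_{ux}$ are again bounded. By induction, the cascade has a unique solution.

In the variable $\ln t$ the equations have bounded coefficients. One may start them at a small $t_0>0$, with $c_u(t_0)=0$ for $u\ne\emptyset$. Then $\tilde\rho(t_0)\le\rho(t_0)$, so the first line of Eq.~\eqref{eq:delta} remains exact. The discarded initial data have squared norm at most $\Gamma t_0$. By Eq.~\eqref{eq:balance}, the linear evolution does not increase $\sum_u\norm{c_u}^2$. The solution therefore changes by at most $\sqrt{\Gamma t_0}$ in norm.

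\subsubsection*{Polynomial basis}

For an integer $v\ge0$, let $Q_0^v,Q_1^v,\dots$ be the Gram--Schmidt orthonormalization of $x^{v/2},x^{v/2+1},\dots$ in $L^2[0,1]$. We suppress $v$ for the moment and write $w_a=v+2a+1$. The function $xQ_a'$ is a linear combination of $Q_0,\dots,Q_a$, in which $Q_a$ has the coefficient $v/2+a$. Integrating $(xQ_aQ_b)'$ over $[0,1]$ gives
\begin{equation}
\langle xQ_a',Q_b\rangle+\langle Q_a,xQ_b'\rangle+\delta_{ab}=Q_a(1)Q_b(1).
\end{equation}
For $b=a$ this reads $Q_a(1)^2=w_a$, and we choose the sign $Q_a(1)>0$. For $b<a$ the second term vanishes. Hence
\begin{equation}
xQ_a'+\frac12Q_a=\frac{w_a}{2}Q_a+\sum_{b<a}\sqrt{w_aw_b}\,Q_b ,
\label{eq:muntz}
\end{equation}
which is a known identity of M\"untz--Legendre polynomials \cite{borwein}.

Let $u$ be a word of weight $v$. We claim that
\begin{equation}
\ket{c_{uj0^a}(t)}=\int_0^t\frac{d\tau}{\sqrt t}\,Q_a^v\Big(\frac\tau t\Big)U(t,\tau)L_j\ket{c_u(\tau)} .
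\label{eq:step}
\end{equation}
Call the right-hand side $\ket{d_a}$. It vanishes at $t=0$. Differentiating it and using Eq.~\eqref{eq:muntz}, we find
\begin{equation}
\begin{aligned}
\partial_t\ket{d_a}={}&\Big(-i\Heff-\frac{w_a}{2t}\Big)\ket{d_a}\\
&+\sqrt{\frac{w_a}{t}}\Big(L_j\ket{c_u}-\sum_{b<a}\sqrt{\frac{w_b}{t}}\ket{d_b}\Big).
\end{aligned}
\end{equation}
Since $uj0^a$ has weight $w_a$, these are Eqs.~\eqref{eq:cascade} and \eqref{eq:inputs}. The claim follows from uniqueness. The case $v=0$ is Eq.~\eqref{eq:legendre}.

Iterating Eq.~\eqref{eq:step} along the word in Eq.~\eqref{eq:word} gives
\begin{equation}
\begin{aligned}
\ket{c_u(t)}&=\int_{\Delta_n(t)}d\vec\tau\,P_{\vec a}(\vec\tau)\ket*{\psi_{\vec j}(\vec\tau;t)},\\
P_{\vec a}(\vec\tau)&=\prod_{i=1}^n\tau_{i+1}^{-1/2}\,Q_{a_i}^{v_i}(\tau_i/\tau_{i+1}),
\end{aligned}
\end{equation}
with $\tau_{n+1}=t$, $v_1=0$ and $v_{i+1}=v_i+2a_i+1$.

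The functions $P_{\vec a}$ are orthonormal on $\Delta_n(t)$. Indeed, integrating $P_{\vec a}P_{\vec a'}$ over $\tau_1\in[0,\tau_2]$ forces $a_1=a_1'$. Then $v_2=v_2'$, and the argument repeats for $\tau_2,\dots,\tau_n$.

They are also polynomials. The $i$th factor equals $\tau_i^{v_i/2}\tau_{i+1}^{-v_{i+1}/2}$ times a homogeneous polynomial of degree $a_i$ in $(\tau_i,\tau_{i+1})$. The prefactors telescope to a power of $t$, so $P_{\vec a}$ has degree at most $|\vec a|$. There are $\binom{n+k-1}{n}$ indices with $|\vec a|<k$, which is the dimension of the space of polynomials of degree less than $k$. These $P_{\vec a}$ thus form an orthonormal basis of that space. It is the classical Jacobi basis of the simplex \cite{dunkl}. Polynomial chaos methods \cite{young,zhucai} use polynomials in noise amplitudes instead.

We collect the vectors $\psi_{\vec j}$ with $n$ jumps in one vector $\Psi_n(\vec\tau)=\bigoplus_{\vec j}\psi_{\vec j}(\vec\tau;t)$. The trace of Eq.~\eqref{eq:dyson} is $\sum_{n\ge0}\int\norm{\Psi_n}^2=1$. For the tree of Eq.~\eqref{eq:count}, Eq.~\eqref{eq:delta} therefore becomes
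\begin{equation}
\delta(t)=\sum_{n\ge1}\ \min_{\deg\Xi<k_n}\int_{\Delta_n(t)}d\vec\tau\,\norm{\Psi_n(\vec\tau)-\Xi(\vec\tau)}^2 .
\label{eq:projection}
\end{equation}
The minimum runs over vector-valued polynomials, with $\Xi=0$ if $k_n=0$.

\subsubsection*{Bound for time-independent systems}

Let $\mathbf L$ be the column of all jump operators, so that $\norm{\mathbf L}^2\le\Gamma$. In products, each factor $\mathbf L$ adds one index $j$. We set $t=T$ and introduce the waiting times $s_i=\tau_{i+1}-\tau_i$ for $i=0,\dots,n$, with $\tau_0=0$. They sum to $T$. With $G=-i(\Heff-\zeta)$, we define
\begin{equation}
\Theta(x)=e^{-i\zeta T}e^{xs_nG}\,\mathbf L\cdots\mathbf L\,e^{xs_0G}\ket{\psi_0}
\end{equation}
for $x\in[0,1]$. Then $\Theta(1)=\Psi_n$. Since $\norm*{e^{xsG}}\le e^{-xs\Im\zeta}$, the Leibniz rule gives
\begin{equation}
\norm*{\Theta^{(k)}(x)}\le e^{(1-x)T\Im\zeta}\,\Gamma^{n/2}\Big(\Omega\sum_is_i\Big)^k\le\Gamma^{n/2}\theta^k .
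\end{equation}
The vector $\Xi=\sum_{l<k}\Theta^{(l)}(0)/l!$ is a polynomial of degree less than $k$ in $\vec\tau$. By Taylor's theorem,
\begin{equation}
\norm{\Psi_n(\vec\tau)-\Xi(\vec\tau)}\le\Gamma^{n/2}\,\theta^k/k!
\label{eq:taylor}
\end{equation}
on all of $\Delta_n(T)$. This includes $k=0$. The simplex has volume $T^n/n!$, so Eq.~\eqref{eq:projection} yields Eq.~\eqref{eq:upper}.

\subsubsection*{Bound for driven and local systems}

Let $\tilde{\mathbf L}(\tau)=U(\tau,0)^{-1}\mathbf L(\tau)U(\tau,0)$, so that
\begin{equation}
\Psi_n=U(T,0)\,\tilde{\mathbf L}(\tau_n)\cdots\tilde{\mathbf L}(\tau_1)\ket{\psi_0}.
\label{eq:interaction}
\end{equation}
We have $\partial_\tau^a\tilde{\mathbf L}=U^{-1}(\mathcal D^a\mathbf L)U$ and $\norm*{U^{-1}}\le e^{g/2}$. By Eq.~\eqref{eq:local}, the Taylor series of $\tilde{\mathbf L}$ continue it analytically to all points within a distance $1/(2\nu)$ of $[0,T]$. There its norm is at most $2e^{g/2}\sqrt\Gamma$.

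After mapping $[0,T]$ to $[-1,1]$, this region contains the ellipse with foci $\pm1$ and semiminor axis $1/(\nu T)$. Its semiaxes sum to $R$. If a function is analytic and bounded by $A$ in this ellipse, its $a$th Chebyshev coefficient is bounded by $2AR^{-a}$ \cite{trefethen}. This extends to operators by taking matrix elements.

We insert the Chebyshev series into Eq.~\eqref{eq:interaction} and keep the terms of total degree less than $k$. The error is at most $(4e^{g/2}\sqrt\Gamma)^n$ times
\begin{equation}
\sum_{|\vec a|\ge k}R^{-|\vec a|}\le R^{-k/2}\big(1-R^{-1/2}\big)^{-n}.
\end{equation}
For $n>\nmax$ we use $\norm{\Psi_n}^2\le\Gamma^n$. Eq.~\eqref{eq:projection} then gives Eq.~\eqref{eq:driven}.

\subsubsection*{Fidelity error scaling}

We write $\sigma=\rcqj$. By Eq.~\eqref{eq:remainder}, $\rho=(1-\delta)\sigma+\delta\rho'$ for some density matrix $\rho'$. Hence $\norm{\rho-\sigma}_1\le2\delta$. Further, $\sqrt\sigma\rho\sqrt\sigma\ge(1-\delta)\sigma^2$. The square root is operator monotone, so $F\ge1-\delta$. This proves Eq.~\eqref{eq:metrics}.

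Now let $\rho$ have full rank. Let $p_i,\ket{p_i}$ and $q_l,\ket{q_l}$ be the eigenvalues and eigenvectors of $\rho$ and $\sigma$. From $1-F\le2(1-\sqrt F)$ and $\sqrt F\ge\Tr\sqrt\rho\sqrt\sigma$ we obtain
\begin{equation}
1-F\le\sum_{i,l}(\sqrt{p_i}-\sqrt{q_l})^2|\langle p_i|q_l\rangle|^2
\le\frac{\norm{\rho-\sigma}_2^2}{p_\text{min}} .
\end{equation}
The positive and negative parts of $\rho-\sigma$ each have trace at most $\delta$. Therefore $\norm{\rho-\sigma}_2^2\le2\delta^2$.

\section{Lower bound}
\label{app:lower}

Here we prove the first inequality of Eq.~\eqref{eq:main}. We abbreviate
\begin{equation}
\epsilon_0=\frac{e\epsilon}{\eta},\qquad g_0=\frac{g}{2eC},\qquad\theta_0=\frac\theta C .
\end{equation}
In this appendix, $k_n$ denotes the cutoffs of Eq.~\eqref{eq:cutoffs} for these parameters, and $N_0=\Ncqj(\epsilon_0;g_0,\theta_0)$.

\subsubsection*{Reduction to eigenvalues}

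Let $p_1\ge p_2\ge\dots$ be the eigenvalues of $\rho(T)$. Let $\sigma$ be a state of rank at most $N$, with support projector $\Pi$. Measuring $\Pi$ shows that both the infidelity and the trace distance are at least $1-\Tr\Pi\rho\ge\sum_{i>N}p_i$. The normalized spectral truncation of $\rho$ attains this value in both metrics, by the argument for Eq.~\eqref{eq:metrics}.

It thus suffices to find a system for which at least $(1-\eta)N_0$ eigenvalues exceed $\epsilon/(\eta N_0)$. For $N\le(1-2\eta)N_0$, the sum $\sum_{i>N}p_i$ then contains at least $\eta N_0$ of them, and exceeds $\epsilon$.

\subsubsection*{A system that records its waiting times}

We start with an infinite-dimensional system and truncate it at the end. A clock is the space $L^2([-\Omega,\Omega],dE/2\Omega)$, with the unit vectors $e_s(E)=e^{-iEs}$. A register is the tensor product of $\mathbb C^{N_J}$ and a clock. The Hilbert space is the direct sum, over $n\ge0$, of the $n$-fold tensor powers of a register. The initial state spans the sector $n=0$.

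The Hamiltonian multiplies by the energy $E$ of the last register, and vanishes for $n=0$. The jump operators are $L_j=\sqrt{\Gamma/N_J}\,V_j$, where the isometry $V_j$ appends a register in the state $\ket j\ket{e_0}$. Then $\sum_jL_j^\dagger L_j=\Gamma$, and Eq.~\eqref{eq:class} holds with $\zeta=-i\Gamma/2$. The trajectories are
\begin{equation}
\ket*{\psi_{\vec j}(\vec\tau;T)}=e^{-g/2}\Big(\frac{\Gamma}{N_J}\Big)^{n/2}\bigotimes_{i=1}^n\ket{j_i}\ket{e_{s_i}} .
\end{equation}
Different jump numbers lie in orthogonal sectors, so $\rho(T)=\bigoplus_n\rho_n$. The waiting times $s_1,\dots,s_n\ge0$ range over $\sum_is_i\le T$, with unit Jacobian. Restricting them to the cube $[0,\ell]^n$ with $\ell=T/n$ gives
\begin{equation}
\rho_n\ge e^{-g}\Big(\frac{g}{nN_J}\Big)^n I\otimes S^{\otimes n},\quad
S=\int_0^\ell\frac{ds}{\ell}\dyad{e_s},
\label{eq:box}
\end{equation}
where $I$ is the identity on the $N_J^n$ labels.

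\subsubsection*{Eigenvalues of one clock}

Up to normalization, $S$ is the time and band limiting operator of Ref.~\cite{slepian}. Bounds of the following type are known for it \cite{bonami}, and we give a short derivation. Let $\mu_0\ge\mu_1\ge\dots$ be the eigenvalues of $S$, and let $y=\Omega\ell/\pi=\theta/(\pi n)$. With $b=a+1$, we claim
\begin{equation}
\mu_a\ge
\begin{cases}
\dfrac{4}{\pi^2y}, & b\le y,\\[2ex]
\dfrac{4}{\pi^2b}\Big(\dfrac{y}{2b}\Big)^{2a}, & b>y .
\end{cases}
\label{eq:clock}
\end{equation}

Divide $[-\Omega,\Omega]$ into $b$ equal cells. Let $\chi(E)$ equal $\sqrt b\,\xi_l\,e^{-iE\ell/2}$ on the cell $l=0,\dots,a$, where $\sum_l|\xi_l|^2=1$. These functions are the unit vectors of a $b$-dimensional space. By the min-max principle, $\mu_a\ge\min_\chi\langle\chi|S|\chi\rangle$. We set $q(z)=\sum_l\xi_lz^l$, $\phi=2\Omega(s-\ell/2)/b$ and $x=y/b$. Integrating over the cells gives
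\begin{equation}
\langle\chi|S|\chi\rangle=\frac1b\int_{-\pi x}^{\pi x}\frac{d\phi}{2\pi x}\,
\frac{\sin^2(\phi/2)}{(\phi/2)^2}\,|q(e^{i\phi})|^2 .
\label{eq:rayleigh}
\end{equation}
For $|\phi|\le\pi$, the factor $\sin^2(\phi/2)/(\phi/2)^2$ is at least $4/\pi^2$. If $x\ge1$, we restrict the integral to $[-\pi,\pi]$. Parseval's identity then gives the first case of Eq.~\eqref{eq:clock}.

If $x<1$, we interpolate $q$ at the points $z_l=e^{i(\phi_0+2\pi xl/b)}$, $l=0,\dots,a$. Concavity of the sine on $[0,\pi]$ gives $|z_l-z_{l'}|\ge2x\sin(\pi|l-l'|/b)$. The product of $2\sin(\pi|l-l'|/b)$ over $l'\ne l$ equals $b$. Each Lagrange polynomial is therefore bounded by $(2/x)^a/b$ on the unit circle. With the Cauchy--Schwarz inequality,
\begin{equation}
1\le\max_{|z|=1}|q(z)|^2\le\Big(\frac2x\Big)^{2a}\frac1b\sum_{l=0}^a|q(z_l)|^2 .
\end{equation}
We average this over $\phi_0\in[-\pi x,-\pi x+2\pi x/b]$. It follows that the mean of $|q|^2$ over the arc $|\phi|\le\pi x$ is at least $(x/2)^{2a}$. Eq.~\eqref{eq:rayleigh} now gives the second case.

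\subsubsection*{Eigenvalues of $n$ clocks}

Fix $n\ge1$ with $k_n\ge1$, and set
\begin{equation}
k=k_n-1,\qquad r=1+\frac kn,\qquad M=\binom{n+k}{n}.
\end{equation}
This jump order contributes $N_J^nM$ to $N_0$, and $r^n\le M\le(er)^n$. The condition in Eq.~\eqref{eq:cutoffs} fails at $0$ and at $k$, so
\begin{equation}
Z\equiv\min\Big\{1,\frac{\theta_0^{2k}}{k!^2}\Big\}>\frac{n!\,\epsilon_0}{(2g_0)^n}.
\label{eq:minimal}
\end{equation}
Because it fails at $0$ and holds at $k+1$, we also have $\theta_0^{k+1}<(k+1)!$, and hence $\theta_0<k+1$.

We show that at least $(1-\eta)M$ of the eigenvalues $\mu_{\vec a}=\prod_i\mu_{a_i}$ of $S^{\otimes n}$ satisfy
\begin{equation}
\mu_{\vec a}\ge\frac{Z}{C^nM}.
\label{eq:many}
\end{equation}

First let $y\ge4r$. Then $\lfloor y\rfloor\ge3r$, so at least $(3r)^n\ge M$ indices have $a_i+1\le y$ for all $i$. Moreover, $y=C\theta_0/(\pi n)<Cr/\pi$. By Eq.~\eqref{eq:clock}, these indices have $\mu_{\vec a}\ge(Cr)^{-n}\ge1/(C^nM)$, as required.

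Now let $y<4r$. Both cases of Eq.~\eqref{eq:clock} imply $\mu_a\ge\frac{4}{\pi^2Y}(\frac{y}{2Y})^{2a}$ for every $Y\ge\max(y,a+1)$. We choose $Y=4re^{a/(4r)}\ge4r+a$. For $|\vec a|\le k$, and because $y/(8r)<1$, this gives
\begin{equation}
\mu_{\vec a}\ge\frac{e^{-X}}{(\pi^2r)^n}\Big(\frac{y}{8r}\Big)^{2k},\quad
X=\sum_{i=1}^n\frac{a_i(2a_i+1)}{4r}.
\end{equation}
On the $M$ indices with $|\vec a|\le k$, the mean of $\binom{a_i}{l}$ is $\binom{n+k}{n+l}/M$. For $l=1$ this is $k/(n+1)$, and for $l=2$ it is $k(k-1)/[(n+1)(n+2)]$. Since $a(2a+1)=4\binom a2+3a$, the mean of $X$ is at most $(4k^2/n+3k)/(4r)\le k$. By Markov's inequality, at least $(1-\eta)M$ indices have $X\le k/\eta$.

The definition of $C$ gives $y/(8r)=e^{1+1/(2\eta)}\theta_0/(n+k)$. Using $(n+k)^k\le k!\,e^{n+k}$, these indices satisfy
\begin{equation}
\mu_{\vec a}\ge\frac{1}{(\pi^2r)^n}\Big(\frac{e\theta_0}{n+k}\Big)^{2k}
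\ge\frac{1}{(\pi^2e^2)^nM}\,\frac{\theta_0^{2k}}{k!^2}.
\end{equation}
As $\pi^2e^2<C$, Eq.~\eqref{eq:many} holds in this case too.

\subsubsection*{Final expression for the lower bound}

We combine Eqs.~\eqref{eq:box}, \eqref{eq:minimal} and \eqref{eq:many}, and use $2Cg_0=g/e$. At least $(1-\eta)N_J^nM$ eigenvalues of $\rho_n$ exceed
\begin{equation}
e^{-g}\,\frac{e^nn!}{n^n}\,\frac{\epsilon_0}{N_J^nM}\ge\frac{\epsilon_0}{eN_0}=\frac{\epsilon}{\eta N_0}.
\end{equation}
The eigenvalue $e^{-g}$ of the sector $n=0$ exceeds $\epsilon/(\eta N_0)$ as well, because $\epsilon<\eta/e$. Summing over the sectors gives the required $(1-\eta)N_0$ eigenvalues.

It remains to make the system finite-dimensional. The nonzero eigenvalues of $S$ are those of the integral operator with kernel $\langle e_s|e_{s'}\rangle/\ell$ on $[0,\ell]$. We replace the uniform energy distribution by an equally spaced grid in $[-\Omega,\Omega]$. As the grid is refined, the kernel converges uniformly, and so each eigenvalue converges. Our conclusion rests on finitely many strict inequalities for the right-hand sides of Eq.~\eqref{eq:box}. They persist on a sufficiently fine grid.

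Finally, we keep only the sectors up to the largest $n$ with $k_n\ge1$, which we call $\nmax$. We extend each $V_j$ from the sectors $n<\nmax$ to a unitary on this finite-dimensional space. Eq.~\eqref{eq:class} still holds, and the trajectories with at most $\nmax$ jumps are unchanged. The other trajectories add a positive operator to $\rho(T)$, which cannot lower any eigenvalue. If all $k_n$ vanish, then $N_0=1$ and the bound is trivial. This completes the proof.

\section{Limiting cases}
\label{app:limits}

\subsubsection*{Weak dissipation}

Let $\epsilon=g^{n+1}$ and $\Lambda=\ln(1/g)\to\infty$. For a jump order $l\le n$, Eq.~\eqref{eq:cutoffs} asks for the smallest $k$ with $2\ln(k!/\theta^k)\ge(n+1-l)\Lambda+\text{const}$. By Stirling's formula,
\begin{equation}
k_l\simeq\frac{(n+1-l)\Lambda}{2\ln\Lambda}.
\end{equation}
The cutoff $k_{n+1}$ does not depend on $g$, and all higher cutoffs vanish for small $g$. The term $l=n$ therefore dominates Eq.~\eqref{eq:count}, and $\Ncqj\simeq(N_Jk_n)^n/n!$.

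None of these statements changes if $\epsilon$, $g$ and $\theta$ in Eq.~\eqref{eq:cutoffs} are multiplied by positive constants. Eq.~\eqref{eq:main} thus gives $\liminf\Nmin/\Ncqj\ge1-2\eta$ for every $\eta$. Letting $\eta\to0$ proves Eq.~\eqref{eq:weak}.

\subsubsection*{High accuracy}

Let $A_w$ be the number of words of weight $w$. Then $A_1=N_J$ and $A_2=N_J^2$. Removing the last letter shows that $A_w=N_JA_{w-1}+A_{w-2}$ for $w\ge3$. Hence $\ln|\cT_K|=K\ln\lambda+O(1)$.

The cutoffs of $\cT_K$ satisfy $n+2k_n>K$ for all $n$. The summands of Eq.~\eqref{eq:upper} are therefore distinct terms in the trinomial expansions of $(g+\theta+\theta)^w/w!$ with $w>K$, and
\begin{equation}
\delta(T)\le\sum_{w>K}\frac{(g+2\theta)^w}{w!}.
\end{equation}
Now let $\Lambda=\ln(1/\epsilon)$. The error $\epsilon$ is reached with $K\simeq\Lambda/\ln\Lambda$, which is the upper bound in Eq.~\eqref{eq:rateN}.

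For the lower bound we may assume $g\le1$, since $\Nmin$ does not decrease with $g$. We use Eq.~\eqref{eq:main} with $\eta=1/4$ and set $\beta=\min(1,2g_0,\theta_0)$. Let $K$ be the largest integer with $\beta^K/K!>\epsilon_0$, so that again $K\simeq\Lambda/\ln\Lambda$. For $n+2k\le K$ we have $n!\,k!^2\le K!$, and the condition in Eq.~\eqref{eq:cutoffs} fails. Hence $N_0\ge|\cT_K|$ and $\Nmin>|\cT_K|/2$. This proves Eq.~\eqref{eq:rateN}. Inverting it gives Eq.~\eqref{eq:rate}.

In Eq.~\eqref{eq:driven}, the error $\epsilon$ is reached with $\nmax\simeq\Lambda/\ln\Lambda$ and $k=O(\Lambda)$. Eq.~\eqref{eq:count} gives $N\le[eN_J(1+k/\nmax)]^{\nmax}$. Thus $\ln N=O(\Lambda\ln\ln\Lambda/\ln\Lambda)=o(\Lambda)$, so the error decays faster than any power of $N$.

\section{Independent trajectories on a grid}
\label{app:grid}

If only the infidelity at the time $T$ matters, ordinary jump trajectories suffice, provided that they are combined coherently. We consider a time-independent system. At a jump order with $d=k_n-1\ge1$, we propagate the trajectories whose ordered jump times lie in $\{0,T/d,\dots,T\}$. Their waiting times are $s_i=\alpha_iT/d$, with integers $\alpha_i\ge0$ that sum to $d$. The Lagrange polynomials of this grid are
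\begin{equation}
\varphi_{\vec\alpha}=\prod_{i=0}^n\binom{s_id/T}{\alpha_i}.
\end{equation}
For $k_n=1$ we use one arbitrary set of jump times and $\varphi=1$. The total number of trajectories is again Eq.~\eqref{eq:count}. We replace the $n$-jump term of Eq.~\eqref{eq:dyson} by
\begin{equation}
\sum_{\vec j}\sum_{\vec\alpha,\vec\alpha'}\Big(\int_{\Delta_n(T)}d\vec\tau\,\varphi_{\vec\alpha}\varphi_{\vec\alpha'}\Big)
\ket*{\psi_{\vec j,\vec\alpha}}\!\bra*{\psi_{\vec j,\vec\alpha'}},
\end{equation}
and normalize the sum over $n$.

For $x\ge0$ we have $|\binom x\alpha|\le\binom{x+\alpha-1}{\alpha}$. Hence $\sum_{\vec\alpha}|\varphi_{\vec\alpha}|$ is at most the coefficient of $z^d$ in $(1-z)^{-d}$, which is at most $4^d$ \cite{bos}. Interpolation reproduces the polynomial $\Xi$ of Eq.~\eqref{eq:taylor}. The interpolant $\tilde\Psi_n$ of $\Psi_n$ therefore has an error of at most $1+4^d\le4^{k_n}$ times the bound in that equation.

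The unit vector $\Psi=\bigoplus_n\Psi_n$ purifies $\rho(T)$. Up to normalization, $\tilde\Psi=\bigoplus_n\tilde\Psi_n$ purifies the approximation. By Uhlmann's theorem, $1-F$ is at most the squared distance of $\Psi$ from the line through $\tilde\Psi$. Thus
\begin{equation}
1-F\le\norm*{\Psi-\tilde\Psi}^2\le\sum_{n\ge1}\frac{g^n}{n!}\left(\frac{(4\theta)^{k_n}}{k_n!}\right)^2 .
\end{equation}
This is Eq.~\eqref{eq:upper} with $\theta\to4\theta$, which leaves Eqs.~\eqref{eq:weak} and \eqref{eq:rate} unchanged. This variant has no exact error formula, and it can amplify rounding errors by up to $4^d$.

\section{Combination with SQJ}
\label{app:sqj}

The remainder in Eq.~\eqref{eq:remainder} is a mixture of pure states, so it can be sampled. We draw $u\in\partial\cT$ and $s\in[0,T]$ with the probability density $\norm{f_u(s)}^2/\delta(T)$. Starting from the normalized vector $f_u(s)$, we run one SQJ trajectory from $s$ to $T$. For $N_s$ independent samples with normalized final states $\ket{\phi_i}$, the density matrix
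\begin{equation}
\tilde\rho(T)+\frac{\delta(T)}{N_s}\sum_{i=1}^{N_s}\dyad{\phi_i}
\end{equation}
has the expectation value $\rho(T)$. The standard error of an observable $O$ is at most $\delta(T)\norm{O}/\sqrt{N_s}$.

For $\cT=\{\emptyset\}$ this is the adapted SQJ method of Ref.~\cite{dqj}, and $\delta(T)$ is the probability of at least one jump. Enlarging the tree reduces this prefactor according to Eq.~\eqref{eq:upper}. The idea of reducing Monte Carlo noise with a low-rank approximation appears in Ref.~\cite{lebris}.

\end{document}
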